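# A short proof that the interior W^{1,1} estimate fails for nondivergence elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Sun and Tran proved that uniformly elliptic equations $A:D^2u=0$ in dimension three admit no interior $W^{1,1}$ estimate depending only on ellipticity. We give a short proof that uses only calculus. It repeats one operation on boxes of one shape and never estimates a mixed derivative or an eigenvalue. The coefficients are diagonal, and the ellipticity ratio drops from $2^{81}$ to $2^{36}$. A change of parameters also rules out $W^{1,p}$ estimates for each $0<p<1$, with ellipticity ratio $O(p^{-6})$.

## 1. Introduction

Consider smooth solutions of
$$A(x):D^2u=0\quad\text{in }B_2\subset\mathbb R^3,\qquad I\le A\le\Lambda I .$$
They satisfy the interior Hölder estimate of Krylov and Safonov [3], and Lin's $W^{2,\varepsilon}$ estimate [5] for a small $\varepsilon(\Lambda)>0$. Nadirashvili, Tkachev and Vlăduţ [6, Problem 1.3.1] asked whether
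$$\|Du\|_{L^1(B_1)}\le C(\Lambda)\|u\|_{L^\infty(B_2)} .$$
Le, Sun and Tran [4] showed that this fails for $\Lambda=2^{81}$. Theirs is the only earlier proof known to me.

Put
$$q(x)=\tfrac14(-x_1^2+x_2^2+x_3^2),\qquad Q_0=(-\tfrac12,\tfrac12)^3\Subset B_1 .$$
Note that $q=1-x_1^2/2$ on $\partial B_2$.

**Theorem 1.** *There are smooth functions $u_m$ and smooth diagonal matrix fields $A_m$ on $\mathbb R^3$ such that:*

* *(i) $I\le A_m\le 2^{36}I$ and $A_m:D^2u_m=0$;*
* *(ii) $u_m=q$ outside $Q_0$, and $\|u_m\|_{L^\infty(B_2)}\le1$;*
* *(iii) $\|Du_m\|_{L^1(B_1)}\to\infty$;*
* *(iv) $u_m\to u$ uniformly and $A_m\to A$ in $L^1(B_2)$, where $I\le A\le2^{36}I$ a.e. and $u\notin BV_{\rm loc}(B_1)$.*

Parts (i)–(iii) contain the main theorem of [4] (Theorem 1.1 there), and (iv) contains its Theorem 1.2.

**What is borrowed.** The underlying mechanism comes from [4]. One repeatedly enlarges a second derivative in one direction, while the other two directions keep opposite signs and so preserve ellipticity. The use of untouched regions to treat the limit is also from [4]. The mechanism is related to the laminates of [1, 2]. Building a saddle function first and reading off its equation afterwards is classical; see [7]. No result from these papers is used below.

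**What is new.** There are two simplifications.

1. *One self-similar step.* The proof in [4] goes from cubes back to cubes through three different splittings. This requires a general splitting lemma, an oscillating profile with vanishing moments, and separate scale checks at each stage. We use boxes with edge ratios $1:N:N^2$. Cutting such a box into $N^3$ slices gives boxes of the same shape with the axes rotated, much as halving a sheet of A4 paper does. Every step is then the same, and it consists of adding one bump to each box.

2. *Diagonal coefficients.* We track only the three numbers $\partial_i^2u$ and obtain the coefficients by solving one monotone scalar equation. This replaces the eigenvalue criterion, the full Hessian estimate, the interlacing argument and the partition of unity in [4].

Each step multiplies second derivatives by a factor $c$, lengths by $1/(2N)$, and the active volume by $1/8$. Ellipticity survives if $c\le N^2/40$, and the $L^1$ mass of the gradient grows if $c>16N$. Both conditions can hold once $N>640$. We fix
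$$N=2^{10},\qquad c=\frac{N^2}{40},\qquad \Lambda=100c^2=2^{36}.$$

## 2. Choosing coefficients

Write $|d|_1=|d_1|+|d_2|+|d_3|$. Call $d\in\mathbb R^3$ *balanced* if it has a positive entry and a negative entry, both of modulus greater than $|d|_1/\Lambda$. The balanced vectors form an open set.

**Lemma.** *On this set there are smooth functions $a_1,a_2,a_3$ with values in $(1,\Lambda)$ such that $\sum_i a_i(d)\,d_i=0$.*

*Proof.* Let $\sigma(s)=(1+\Lambda e^s)/(1+e^s)$, which increases from $1$ to $\Lambda$, and put $F(t,d)=\sum_i\sigma(td_i)\,d_i$. Then $\partial_tF=\sum_i\sigma'(td_i)\,d_i^2>0$, and
$$\lim_{t\to+\infty}F\ge\Lambda\max_i d_i-|d|_1>0,\qquad \lim_{t\to-\infty}F\le\Lambda\min_i d_i+|d|_1<0 .$$
So $F(\cdot,d)$ has a unique zero $t(d)$, which is smooth in $d$ by the implicit function theorem. Take $a_i(d)=\sigma(t(d)\,d_i)$. ∎

## 3. The construction

Indices of coordinates and of partial derivatives are read modulo 3, so $x_{k+3}=x_k$ and $\partial_{k+3}=\partial_k$. All other indices are ordinary integers.

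**Bricks.** Let $r_k=(2N)^{-k}$. A *$k$-brick* is an open box whose edges in the directions $x_k,x_{k-1},x_{k-2}$ have lengths $4r_k\,(1,N,N^2)$. Its *core* is the concentric open box with edges half as long.

Cut the core into $N^3$ equal open slices by subdividing its longest edge, which has direction $x_{k-2}=x_{k+1}$. The edges of a slice in the directions $x_{k+1},x_k,x_{k-1}$ have lengths
$$2r_k\,(N^{-1},1,N)=4r_{k+1}\,(1,N,N^2).$$
So the slices are $(k+1)$-bricks.

Let $\mathcal Q_3$ consist of the 3-brick centred at the origin, which lies in $Q_0$. Let $\mathcal Q_{k+1}$ consist of all slices of the cores of the bricks in $\mathcal Q_k$. The bricks in $\mathcal Q_k$ are disjoint, and their union $\Omega_k$ satisfies
$$\Omega_{k+1}\subset\Omega_k,\qquad |\Omega_{k+1}|=\tfrac18|\Omega_k| .$$

**Bumps.** Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, $|\chi'|\le3$ and $|\chi''|\le5$. For example, mollify the even $C^1$ function that falls from $1$ to $0$ on $[1.05,1.95]$ along two parabolic arcs with second derivatives $\mp(0.45)^{-2}$.

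For a $k$-brick $Q$ with centre $z$, write $y=x-z$ and define
$$\varphi_Q(x)=\frac{y_k^2}{2}\;\chi\Big(\frac{y_k}{r_k}\Big)\,\chi\Big(\frac{y_{k-1}}{Nr_k}\Big)\,\chi\Big(\frac{y_{k-2}}{N^2r_k}\Big).$$
Then $\varphi_Q\in C_c^\infty(Q)$, $|\varphi_Q|\le2r_k^2$, and $\varphi_Q=y_k^2/2$ on the core. Since $|t^2\chi/2|\le2$ and $|(t^2\chi/2)''|\le1+12+10$, we have
$$|\partial_k^2\varphi_Q|\le23,\qquad |\partial_{k-1}^2\varphi_Q|\le\frac{10}{N^2}=\frac1{4c},\qquad |\partial_{k-2}^2\varphi_Q|\le\frac{10}{N^4}\le\frac1{4c^2}. \tag{1}$$

**The functions.** Let $(h_0,h_1,h_2)=(\frac12,-\frac12,\frac12)$ and $h_k=-c\,h_{k-1}$ for $k\ge3$. The signs of the $h_k$ alternate, and $|h_{k-1}|\le|h_k|\le c|h_{k-1}|$. For $m\ge2$ define
$$\boxed{\,u_m=q+\sum_{k=3}^m\,(h_k-h_{k-3})\sum_{Q\in\mathcal Q_k}\varphi_Q\,}$$
Thus $u_2=q$, and $u_m-u_k\in C_c^\infty(\Omega_{k+1})$ whenever $m\ge k\ge2$.

## 4. Proof of Theorem 1

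**(i) The equation.** For every $k\ge2$,
$$\partial_j^2u_k=h_j\quad\text{on }\Omega_{k+1},\qquad j=k-2,\ k-1,\ k. \tag{2}$$
For $k=2$ this follows from the definition of $q$. For $k\ge3$ it follows by induction. Indeed, $\Omega_{k+1}$ lies in the cores of the bricks of $\mathcal Q_k$. There, passing from $u_{k-1}$ to $u_k$ changes $\partial_k^2=\partial_{k-3}^2$ from $h_{k-3}$ to $h_k$ and leaves the other two derivatives unchanged.

Now let $k\ge3$. Combine (2) for $u_{k-1}$ with (1) and the bound $|h_k-h_{k-3}|\le2|h_k|$. On all of $\Omega_k$ this gives $|\partial_k^2u_k|\le47|h_k|$ and
$$|\partial_j^2u_k-h_j|\le\frac{|h_k|}{2c^{\,k-j}}\le\frac{|h_j|}2,\qquad j=k-1,\ k-2. \tag{3}$$

Put $d^k=(\partial_1^2u_k,\partial_2^2u_k,\partial_3^2u_k)$. On $\Omega_k$ these bounds give $|d^k|_1<50|h_k|$. Since $h_{k-1}h_{k-2}<0$, (3) also shows that $d^k$ has two entries of opposite signs, each of modulus at least
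$$\frac{|h_k|}{2c^2}=\frac{50|h_k|}{\Lambda}.$$
So $d^k$ is balanced on $\Omega_k$. Outside $\Omega_k$ we have $d^k=d^{k-1}$, and the initial vector $(-\frac12,\frac12,\frac12)$ is balanced. By induction, every $d^k$ is balanced everywhere. The Lemma now gives (i), with
$$A_m=\operatorname{diag}\big(a_1(d^m),a_2(d^m),a_3(d^m)\big).$$

**(ii) The uniform bound.** The bricks of one generation are disjoint, so
$$|u_k-u_{k-1}|\le4|h_k|r_k^2\le2c^kr_k^2\le2\cdot40^{-k}. \tag{4}$$
Hence $|u_m-q|\le\frac12$ everywhere. On $Q_0$ we have $|q|\le\frac14$. On $B_2\setminus Q_0$ we have $u_m=q$ and $|q|\le1$. This proves (ii).

**(iii) The gradient.** Each brick of $\mathcal Q_k$ is a union of segments of length $4Nr_k$ in the direction $x_{k-1}$. Let $G_k$ be the union of those segments that miss the closed core of their brick. Then $G_k$ is open, $|G_k|=\frac34|\Omega_k|$, and $u_m=u_k$ on $G_k$ for all $m\ge k$.

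By (3), $\partial_{k-1}u_k$ is monotone along each segment, with slope of modulus at least $|h_{k-1}|/2$. So on at least half of the segment its modulus is at least
$$t_k:=\tfrac12Nr_k|h_{k-1}| .$$
Therefore
$$\int_{G_k}|Du_k|\ \ge\ t_k\,\big|G_k\cap\{|Du_k|\ge t_k\}\big|\ \ge\ \tfrac38\,t_k|\Omega_k| . \tag{5}$$
When $k$ increases by one, the right side is multiplied by
$$\frac{c}{2N}\cdot\frac18=\frac N{640}=\frac85 .$$
Since $G_k\subset B_1$, this proves (iii).

**(iv) The limit.** By (4), $u_m$ converges uniformly to a function $u$. For $m\ge k$ we have $A_m=A_k$ outside $\Omega_{k+1}$, and $|\Omega_{k+1}|\to0$. Being uniformly bounded, the $A_m$ therefore converge in $L^1(B_2)$, and the limit satisfies the same ellipticity bounds a.e.

Finally, $u=u_k$ on the open set $G_k\subset Q_0$. So the total variation of $u$ in $Q_0$ is at least $\int_{G_k}|Du_k|$ for every $k$. By (5) it is infinite. ∎

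The middle term of (5) shows that the weak-$L^1$ gradient estimate fails too, as was also observed in [4]. Adding dummy variables gives counterexamples in every dimension $n\ge3$.

## 5. Exponents below one

This section is not needed for Theorem 1. The last remark of [4] asks for the best exponent $\delta(\Lambda)$ for which an interior $W^{1,\delta}$ estimate holds. Enlarging the cores gives the upper bound
$$\delta(\Lambda)\le(2^{40}/\Lambda)^{1/6}\qquad\text{for }\Lambda\ge2^{40}.$$

**Theorem 2.** *Let $0<p\le1$. There are smooth $u_m$ and smooth diagonal $A_m$ satisfying (i) and (ii), with $2^{40}p^{-6}$ in place of $2^{36}$, such that $\int_{B_1}|Du_m|^p\to\infty$.*

*Proof.* Repeat the construction with
$$b=1+p,\quad N=\lceil2000p^{-2}\rceil,\quad r_k=(bN)^{-k},\quad c=\frac{p^2N^2}{40},\quad \Lambda=\frac{100c^2}{p^2}=\frac{p^2N^4}{16}\le2^{40}p^{-6}.$$
Give a $k$-brick the edges $2br_k(1,N,N^2)$, and its core the edges $2r_k(1,N,N^2)$. The $N^3$ slices of a core are again $(k+1)$-bricks, and now $|\Omega_{k+1}|=b^{-3}|\Omega_k|$.

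For $|t|\ge1$, replace $\chi(t)$ by $\chi(1+(|t|-1)/p)$. The new cutoff is smooth and compactly supported in $(-b,b)$, with first and second derivatives bounded by $3/p$ and $5/p^2$. The three bounds in (1) become
$$\frac{23}{p^2},\qquad \frac{10}{p^2N^2}=\frac1{4c},\qquad \frac{10}{p^2N^4}\le\frac1{4c^2}.$$
Hence (2), (3) and (4) hold unchanged, and $|d^k|_1<50p^{-2}|h_k|$ on $\Omega_k$. Parts (i) and (ii) follow as before.

The segments crossing a $k$-brick in the direction $x_{k-1}$ have length at least $2Nr_k$. By (3), we have $|Du_k|\ge s_k:=\frac14Nr_k|h_{k-1}|$ on at least half of each one. Thus
$$\int_{B_1}|Du_k|^p\ge\tfrac12\,s_k^p\,|\Omega_k| .$$
Since $s_{k+1}/s_k=c/(bN)\ge25$, the right side is multiplied at each step by at least $25^p(1+p)^{-3}\ge(25/e^3)^p>1$. ∎

No optimality is claimed for the constants or for the exponent $1/6$.
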